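\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\snd}{\textsc{Survivable Edge Deletion}}
\newcommand{\svd}{\textsc{Survivable Vertex Deletion}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Suf}{\mathsf{Suf}}
\newcommand{\Tab}{\mathsf{Table}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.94\textwidth}{#1\\[3pt]
  \emph{Input:} #2\\[3pt]\emph{Problem:} #3}}\end{center}}

\title{Edge deletions, non-uniform demands and connectivity preservation}
\author{Claude}
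\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the deletion version of \textsc{Survivable Network Design}. An
undirected graph meets a connectivity demand of at most $\rho$ for each pair of
vertices, and we want to remove at most $k$ edges, of maximum total weight, so
that all demands are still met. Earlier algorithms for this parameterization
require all pairs to have the same demand, and on digraphs non-uniform demands
make the problem $\mathsf{W[1]}$-hard. Basavaraju, Misra, Ramanujan and Saurabh
[2017] asked about the complexity of the problem for a subset of terminals and
for general demands. We show that on undirected graphs it can be solved in time
$f(k,\rho)\,n^{O(1)}$, for any number of terminals and for edge-, element- and
vertex-connectivity alike. The algorithm extends to capacitated networks and to
the deletion of vertices of bounded degree. For vertex-connectivity, we also
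show that the problem is $\mathsf{W[1]}$-hard when parameterized by $k$ alone.
\end{abstract}

\section{Introduction}

In a typical network, some pairs of nodes must stay connected through several
failures, others need a single route, and many nodes merely forward traffic.
\textsc{Survivable Network Design} models this by prescribing a number $r(s,t)$
of disjoint paths for each pair $s,t$ and asking for a cheapest subgraph that
provides them. The problem contains \textsc{Steiner Forest} and
\textsc{Hamiltonian Cycle}, and it has long been central to the theory of
approximation algorithms (see e.g.~\cite{Jain}). When a network is already in
place and only a few changes to it are planned, it is natural to look for exact
algorithms whose super-polynomial cost is confined to the number $k$ of changes.

One line of work considers adding edges. Marx and V\'egh~\cite{MV} showed that
raising the edge-connectivity of a graph by one with $k$ links is
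fixed-parameter tractable. Following work of Carmesin and Ramanujan~\cite{CR},
Korhonen and Thorup~\cite{KT} recently showed that making an arbitrary graph
$\rho$-vertex-connected with $k$ links is fixed-parameter tractable in $k+\rho$.

A second line of work, which we continue, considers removing edges. Basavaraju
et al.~\cite{BMRS} gave an \textsf{FPT} algorithm in $k+\rho$ for deleting at
most $k$ edges of maximum weight from a graph or digraph that has to remain
$\rho$-edge-connected. Bang-Jensen et al.~\cite{BBKMRSZ} added an algorithm for
vertex-connectivity in digraphs. For vertex-connectivity in undirected graphs,
Gutin, Ramanujan, Reidl and Wahlstr\"om~\cite{GRRW} solved the weighted problem
for $\rho=2$, and the journal version of their paper shows that the unweighted
problem is non-uniformly \textsf{FPT} in $k+\rho$.

In all of these results, every pair of vertices has the same demand. Basavaraju
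et al.~\cite[Section~8, questions (b), (d) and (e)]{BMRS} asked what happens,
for edge- and for vertex-connectivity, when only a given set of terminals has to
remain well connected. They also asked for the complexity of the deletion
problem with general demands. On digraphs, general demands lead to
$\mathsf{W[1]}$-hardness~\cite{BBKMRSZ}.\footnote{In~\cite{FML} this result is
quoted as hardness of \textsc{Steiner Forest}, without mention of directions.
The undirected problem with unit weights and $\rho=1$ is in fact \textsf{FPT}: a
graph of feedback edge number at least $k$ is a yes-instance, and all other
graphs are handled by an algorithm of Feldmann and Lampis~\cite{FL}.} We answer
these questions for undirected graphs.

To treat the usual notions of connectivity together, we let the input specify a
set $U$ of \emph{reliable} vertices. A graph \emph{meets} the demand $r(s,t)$ if
it has $r(s,t)$ paths from $s$ to $t$, no two of which share an edge or an
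internal vertex outside $U$. We obtain edge-connectivity if all vertices are
reliable, vertex-connectivity if none is, and element-connectivity if exactly
the terminals are.

\problem{\snd{} parameterized by $k+\rho$}
{A loopless undirected multigraph $G$, a set $U\subseteq V(G)$, demands
$r(s,t)\in\{0,\dots,\rho\}$ which are met by $G$, weights
$w:E(G)\to\mathbb Q_{\ge0}$, $k\in\mathbb N$ and $w^*\in\mathbb Q_{\ge 0}$.}
{Is there a set $S$ of at most $k$ edges with $w(S)\ge w^*$ such that $G-S$
meets all demands?}

\begin{restatable}{theorem}{thmmain}\label{thm:main}
\snd{} can be solved deterministically in time $f(k,\rho)\,n^{O(1)}$, where $f$
is a computable function and $n$ is the size of the input.
\end{restatable}

\noindent
The number of terminals is unrestricted, and the exponent of $n$ is an absolute
constant. For positive integer edge costs, setting $w^*=k$ shows that we can
decide in the same time whether \textsc{Survivable Network Design} has a
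solution that is cheaper than the whole graph by at least $k$.

We derive Theorem~\ref{thm:main} from an algorithm for a more general problem,
in which vertices are deleted and every vertex $v$ has a capacity $c(v)$. Here a
demand is a triple $(s,t,r)$ with $s,t$ distinct and non-adjacent. It is met if
there are $r$ paths from $s$ to $t$, with repetitions allowed, such that every
vertex $v\neq s,t$ lies on at most $c(v)$ of them.

\problem{\svd{} parameterized by $k+\rho+\Delta$}
{An undirected graph $G$, capacities $c:V(G)\to\{1,\dots,\rho\}$, a set $D$ of
vertices of degree at most $\Delta$, a list of demands $(s,t,r)$ with
$s,t\notin D$ and $1\le r\le\rho$ which are met by $G$, weights
$w:D\to\mathbb Q_{\ge0}$, $k\in\mathbb N$ and $w^*\in\mathbb Q_{\ge 0}$.}
{Is there a set $S\subseteq D$ of at most $k$ vertices with $w(S)\ge w^*$ such
that $G-S$ meets all demands?}

\begin{restatable}{theorem}{thmvertex}\label{thm:vertex}
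\svd{} can be solved deterministically in time $f(k,\rho,\Delta)\,n^{O(1)}$ for
a computable function $f$.
\end{restatable}

\noindent
None of the three parameters can be omitted. For $k$ and $\Delta$ this follows
from known reductions, and for $\rho$ we prove the following.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
\snd{} with $U=\emptyset$ is $\mathsf{W[1]}$-hard when parameterized by $k$
alone. This holds
\textup{(a)} for unit weights, and also
\textup{(b)} for weights in $\{0,1\}$ when all pairs within a terminal set have
the same demand and all other demands are zero.
\end{restatable}

\noindent
We do not determine whether the special cases of edge- and element-connectivity
are \textsf{FPT} in $k$ alone.

\medskip\noindent
{\bf Our Methodology.}\quad
Our starting point is the strategy of Gutin et al.~\cite{GRRW}, which builds
on~\cite{BMRS}. They pick heavy edges greedily and examine the edges that become
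critical when a picked edge $xy$ is deleted. Each such edge lies in a small mixed
cut between $x$ and $y$, and these cuts are arranged in a linear order. A long
sequence of them yields either a solution or a `clean stretch', in which one
edge can be exchanged for another and is therefore irrelevant.

The first half of this strategy survives the passage to arbitrary demands. We
pick heavy edges greedily, line up the small cuts through them, and line up the
small cuts through the edges of those cuts as well. This gives a linear
arrangement of the whole graph along small separators, and an optimal solution
is contained in these separators. The construction is a linear variant of the
treewidth reduction of Marx, O'Sullivan and Razgon~\cite{MOR}.

The second half does not survive. Consider a cycle formed by two paths
$x s_1\dots s_n y$ and $x t_1\dots t_n y$, with a unit demand between $s_i$ and
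$t_i$ for every $i$. We may delete $s_is_{i+1}$ together with $t_it_{i+1}$, but
neither edge can be exchanged for another one. Our main new step is to look for
an \emph{irrelevant demand} instead. We view each demand as a point whose
coordinates are the positions of its terminals in the arrangement. We show that
if these points contain a large `clean grid', then one demand can be replaced by
two constraints of shorter range. Once no such replacement is needed, the
Marcus--Tardos theorem~\cite{MT} makes the constraints sparse enough for a
dynamic program in the style of Guillemot and Marx~\cite{GM}.

\medskip\noindent
{\bf Further related work.}\quad
Feldmann, Mukherjee and van Leeuwen~\cite{FML} studied \textsc{Survivable
Network Design} parameterized by the number of edges that are \emph{kept}, a
parameter that bounds the number of terminals. The method of Guillemot and Marx
is the origin of twin-width~\cite{BKTW}. Hatzel et al.~\cite{Hatzel} used large
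grids to find irrelevant vertices for \textsc{Directed Multicut} with three
terminal pairs, and the removal of irrelevant requests plays a role in the
\textsc{Multicut} algorithm of Bousquet, Daligault and Thomass\'e~\cite{BDT}.

\section{Preliminaries}

\noindent
{\bf Graphs.}\quad
For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ that
have a neighbour in $X$. A vertex set $Z$ \emph{separates} $P$ from $Q$ if $Z$
is disjoint from $P\cup Q$ and no component of $G-Z$ meets both $P$ and $Q$. If
$P=\{x\}$ and $Q=\{y\}$, we call $Z$ an \emph{$x$-$y$ separator}. We write
$R(x,Z)$ for the vertex set of the component of $G-Z$ that contains $x$. An
$x$-$y$ separator $Z$ is inclusion-wise minimal exactly when each of its
vertices has neighbours in both $R(x,Z)$ and $R(y,Z)$. A \emph{minimal
separator} is a minimal $x$-$y$ separator for some $x$ and $y$. We use important
separators in the following form.

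\begin{lemma}[Marx~\cite{Marx}; Chen, Liu and Lu~\cite{CLL}]\label{lem:important}
Given distinct non-adjacent vertices $z,y$ of a graph and an integer $h$, one
can compute in time $4^hn^{O(1)}$ a family of at most $4^h$ $z$-$y$ separators,
each of size at most $h$, such that for every $z$-$y$ separator $Z$ of size at
most $h$ some member $Z^*$ of the family satisfies $R(z,Z)\subseteq R(z,Z^*)$.
\end{lemma}

\noindent
{\bf Intervals and grids.}\quad
We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. For intervals $I$ and $J$, we
write $I<J$ if $\max I<\min J$.

\begin{lemma}[Marcus and Tardos~\cite{MT}; algorithmic form
in~\cite{GM}]\label{lem:mt}
There is a computable function $\gamma$ with the following property. If
$F\subseteq[t]\times[t]$ and $|F|>\gamma(h)\,t$, then there are intervals
$I_1<\dots<I_h$ and $J_1<\dots<J_h$ in $[t]$ such that $F$ meets $I_a\times J_b$
for all $a,b\in[h]$. They can be found by an \textsf{FPT} algorithm with
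parameter $h$.
\end{lemma}

\noindent
{\bf Path decompositions.}\quad
A \emph{path decomposition} of $G$, or \emph{decomposition} for short, is a
sequence $\cB=(B_1,\dots,B_\ell)$ of vertex sets, called \emph{bags}, such that
every vertex and every edge is contained in a bag and the bags containing any
given vertex are consecutive. Bags may be arbitrarily large, or empty. The
\emph{adhesion sets} are $W_i=B_i\cap B_{i+1}$ for $1\le i<\ell$, together with
$W_0=W_\ell=\emptyset$. The \emph{adhesion} of $\cB$ is $\max_i|W_i|$, and $\cB$
\emph{exposes} the vertices that lie in an adhesion set.

For an interval $I=[i,j]$, the \emph{interior} $\Int(I)$ is the set of vertices
that occur only in bags with index in $I$, and the \emph{boundary} is
$\partial I=W_{i-1}\cup W_j$. The union of the bags with index in $I$ is the
disjoint union of $\Int(I)$ and $\partial I$, and
$N(\Int(I))\subseteq\partial I$. Disjoint intervals have disjoint interiors. We
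write $\Int(i)$ and $\partial i$ when $I=\{i\}$. Thus the unexposed vertices are
exactly those in the sets $\Int(i)$.

We \emph{restrict} a decomposition to a vertex set by intersecting every bag
with that set. Exposed vertices of the set remain exposed. Uniting two
consecutive bags discards one adhesion set and leaves the others unchanged. By
retaining one adhesion set per exposed vertex, we always ensure that
$\ell\le|V(G)|+1$.

\begin{observation}\label{obs:combine}
In each of the following cases, one can compute in polynomial time a
decomposition of $G$ that exposes every vertex exposed by one of the given
decompositions.
\begin{enumerate}
\item We are given a decomposition $\cB$ of $G$ of adhesion at most $p$ and, for
every $i$, a decomposition $\cB_i$ of $G[\Int(i)]$ of adhesion at most $p'$. The
result has adhesion at most $2p+p'$.
\item We are given $h$ decompositions of $G$ of adhesion at most $p$. The result
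has adhesion at most $2hp$.
\end{enumerate}
\end{observation}

\begin{proof}
In the first case, add $\partial i$ to all bags of $\cB_i$ and concatenate the
resulting sequences. The second case follows by induction on $h$, starting from
a single bag for $h=0$. We let $\cB$ be one of the given decompositions, combine
the other $h-1$, and let $\cB_i$ be the restriction of that combination to
$\Int(i)$.
\end{proof}

\noindent
{\bf Parameterized Complexity.}\quad
We refer to~\cite{book} for the classes \textsf{FPT} and $\mathsf{W[1]}$, and
for the $\mathsf{W[1]}$-hardness of \textsc{Independent Set} parameterized by
solution size. In Section~\ref{sec:algorithm}, a quantity is \emph{bounded} if
it is at most a computable function of $k$, $\rho$ and $\Delta$, and
\emph{\textsf{FPT} time} means a bounded factor times $n^{O(1)}$.

\section{Preserving large demands}

We begin with the lower bound.

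\thmhard*

\begin{proof}
Let $(H,k)$ be an instance of \textsc{Independent Set} with $k\ge2$. Adding
three universal vertices does not change the answer, so we assume that $H$ has
minimum degree at least two and $m\ge3$ edges. We pad terminal pairs with common
neighbours, a device familiar from the hardness of approximating
vertex-connectivity problems~\cite{KKL}.

\medskip\noindent
{\bf Construction.}
We first build a graph $G_0$. For every $v\in V(H)$, it has two vertices
$a_v,b_v$ and an edge $a_vb_v$, called the \emph{selector} of $v$. For every
edge $e=uv$ of $H$, it has a terminal $s_e$ adjacent to $a_u$ and $a_v$, and a
terminal $t_e$ adjacent to $b_u$ and $b_v$. Any two terminals are adjacent,
except for the pairs $s_e,t_e$. We set $r(s_e,t_e)=2m-1$ for every $e$, and
$w^*=k$. The two instances are completed as follows, with all unspecified
demands equal to zero.
\begin{itemize}
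\item[(a)] Subdivide every edge $xy$ other than the selectors by a new vertex
$z$, and set $r(z,x)=2$. All edges have weight one.
\item[(b)] Replace every edge between two terminals by $2m-1$ paths of length
two, and give every pair of terminals demand $2m-1$. Selectors have weight one
and all other edges have weight zero.
\end{itemize}

\noindent
{\bf Proof of correctness.}
In both instances, a solution must consist of exactly $k$ selectors. In (b) this
is forced by the weights. In (a), every other edge is incident with a vertex of
degree two that has a demand of two.

Now delete an arbitrary set of selectors. The demands added in (b) are met by
the new paths of length two. The demands added in (a) are met because $G_0$ is
biconnected even without its selectors: the terminals induce a biconnected
graph, and every other vertex has at least two neighbours among them.

It remains to consider $s_e,t_e$ for $e=uv$. The other terminals provide $2m-2$
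internally disjoint $s_e$-$t_e$ paths that avoid all vertices $a_x$ and $b_x$.
Once these terminals are removed, an $s_e$-$t_e$ path exists if and only if the
selector of $u$ or that of $v$ is still present. Hence the demand $2m-1$ is met
if and only if at most one of these two selectors was deleted. In particular,
the constructed graphs meet all demands, and their solutions correspond to the
independent sets of size $k$ in $H$.
\end{proof}

\noindent
The need for the parameter $\Delta$ in Theorem~\ref{thm:vertex} follows from a
reduction in~\cite{GRRW}. Subdivide each edge $e$ of $H$ by a vertex $s_e$, add
a vertex $x$ adjacent to all of $D=V(H)$, and impose the demands $(s_e,x,1)$.
The sets that may be deleted are then the independent sets of $H$. The parameter
$k$ is needed because uniform demands of two already capture \textsc{Hamiltonian
Cycle}.

\section{Deletion under bounded demands}\label{sec:algorithm}

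This section contains the proof of our main result.

\thmvertex*

\noindent
To deduce Theorem~\ref{thm:main}, subdivide every edge and let $D$ be the set of
subdivision vertices, each carrying the weight of its edge. Give capacity $\rho$
to the vertices of $U$ and capacity one to all others, and keep the positive
demands. This is an equivalent instance of \svd{} with $\Delta=2$.

From now on we fix an instance of \svd{} with $k\ge1$, and we put $q=k+\rho$. We
call $S\subseteq D$ a \emph{deletion set} if $G-S$ meets all demands. Subsets of
deletion sets are deletion sets. By the max-flow min-cut theorem, $S$ is a
deletion set if and only if
\[
  c(Z\setminus S)\ge r\qquad\text{for every demand $(s,t,r)$ and every
  $s$-$t$ separator $Z$ of $G$,}
\]
and this can be tested in polynomial time. A deletion set is \emph{optimal} if
it has size at most $k$ and, subject to this, maximum weight. Our goal is to
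find one.

\subsection{Properties of critical vertices}

The next definition and lemma adapt the critical edges and partners
of~\cite{GRRW}. Note that the partner relation does not depend on which pairs
have demands.

\begin{definition}
A vertex $v\in D$ is \emph{critical} if $\{v\}$ is not a deletion set. Two
vertices are \emph{partners} if they are equal or belong to a common minimal
separator of size at most $q$.
\end{definition}

\begin{lemma}\label{lem:critical}
The following statements hold.
\begin{enumerate}
\item Let $S$ be a deletion set with $|S|<k$, and let $v\in D$ be a non-critical
vertex with no partner in $S$. Then $S\cup\{v\}$ is a deletion set.
\item If $u$ and $v$ are distinct partners, then $u$ belongs to a minimal
$x$-$y$ separator of size at most $q$ for two neighbours $x,y$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the first statement fails. Then there are a demand $(s,t,r)$ and an
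$s$-$t$ separator $Z$ with $c(Z\setminus(S\cup\{v\}))<r$, and we may take $Z$ to
be minimal. Capacities are positive integers, so $|Z|\le\rho-1+k\le q$. Since
$S$ is a deletion set, $Z$ contains $v$. Since $\{v\}$ is a deletion set, $Z$
meets $S$. Hence $v$ has a partner in $S$, a contradiction.

For the second statement, let $Z$ be a minimal $s$-$t$ separator of size at most
$q$ that contains $u$ and $v$. Choose neighbours $x\in R(s,Z)$ and $y\in R(t,Z)$
of $v$. Every vertex of $Z$ has neighbours in both of these components, so $Z$
is also a minimal $x$-$y$ separator.
\end{proof}

\subsection{The \textsf{FPT} algorithm for \svd}

The algorithm has three steps, each given by one lemma. The first step locates
an optimal deletion set.

\begin{lemma}\label{lem:locate}
In \textsf{FPT} time, one can compute a decomposition of $G$ of bounded adhesion
that exposes all vertices of some optimal deletion set.
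\end{lemma}

\noindent
The other two steps work with this decomposition $\cB=(B_1,\dots,B_\ell)$. For
every vertex we fix the index of one bag containing it, and call this index the
\emph{position} of the vertex. We define the \emph{prefixes}
$\Pre(i)=\Int([1,i])$ and the \emph{suffixes} $\Suf(j)=\Int([j,\ell])$. For
$1\le m<\ell$, the sets $\Pre(m)$, $W_m$ and $\Suf(m+1)$ partition $V(G)$, and
no edge joins $\Pre(m)$ to $\Suf(m+1)$.

\begin{definition}
A \emph{left end} at position $i$ is either $\Pre(i)$ or a singleton $\{s\}$,
where $s$ has position $i$. A \emph{right end} at position $j$ is either
$\Suf(j)$ or a singleton $\{t\}$, where $t$ has position $j$. An end is always
given together with its position and its kind (prefix, suffix or singleton).

A \emph{constraint} is a triple $(P,Q,r)$, where $P$ is a left end at some
position $i$, $Q$ is a right end at some position $j\ge i$, and $r\in[\rho]$. A
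set $S\subseteq D$ \emph{satisfies} it if $c(Z\setminus S)\ge r$ for every set
$Z$ that separates $P$ from $Q$. A family $\cC$ of constraints is
\emph{faithful} if, among the subsets of $D$ of size at most $k$, exactly the
deletion sets satisfy all constraints of $\cC$.
\end{definition}

\noindent
The demands themselves form a faithful family, once the two terminals of each
demand are ordered by position.

\begin{definition}
Let $\cC$ be a family of constraints, and let $\Pi$ be a partition of $[\ell]$
into intervals, called \emph{parts}. The \emph{constraint graph} of $\Pi$ is the
simple graph on $\Pi$ in which two distinct parts are adjacent if some
constraint has one position in each. A part is \emph{large} if it has at least
two elements.

A \emph{merge sequence} is a sequence of such partitions that starts with the
partition into singletons, unites two consecutive parts in each step, and ends
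with $\{[\ell]\}$. It has \emph{degree} at most $d$ for $\cC$ if, in the
constraint graph of each of its partitions, every large part has at most $d$
neighbours.
\end{definition}

\begin{lemma}\label{lem:sparsify}
Given a decomposition of bounded adhesion, one can compute in \textsf{FPT} time
a faithful family $\cC$ of polynomial size and a merge sequence of bounded
degree for $\cC$.
\end{lemma}

\begin{lemma}\label{lem:dp}
Given a decomposition of bounded adhesion, a faithful family of polynomial size
and a merge sequence of bounded degree for it, one can compute in \textsf{FPT}
time a heaviest deletion set among those consisting of at most $k$ exposed
vertices.
\end{lemma}

\noindent
Applying Lemmas~\ref{lem:locate}, \ref{lem:sparsify} and~\ref{lem:dp} in this
order produces an optimal deletion set, and comparing its weight with $w^*$
proves Theorem~\ref{thm:vertex}. We now prove the three lemmas in turn.

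\subsubsection{Exposing partners}

By Lemma~\ref{lem:critical}(2), exposing partners amounts to exposing small
minimal separators. Marx et al.~\cite{MOR} cover such separators by a set whose
torso has bounded treewidth. We need a linear arrangement, so we give a proof of
the version that we use.

\begin{lemma}\label{lem:closure}
There is a computable function $g$ with the following property. Given a graph
$G$, a decomposition $\cB$ of adhesion at most $p$ and an integer $h\ge0$, an
\textsf{FPT} algorithm with parameter $p+h$ computes a decomposition of adhesion
at most $g(p,h)$ that exposes
\begin{itemize}
\item every vertex exposed by $\cB$, and
\item every vertex of every minimal $x$-$y$ separator $Z$ such that $\cB$
exposes $x$ and $y$ and $|Z\cap\Int(i)|\le h$ for every bag index $i$ of $\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=0$ we return $\cB$. Let $h\ge1$. Consider an
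index $i$ and two distinct non-adjacent vertices $a,b\in\partial i$ that are
joined by a path in $H=G[\Int(i)\cup\{a,b\}]$.

\begin{claim}
In polynomial time, one can compute a decomposition $\cE$ of $H$ of adhesion at
most $h$ that exposes $a$ and $b$, and in which the interior of no single bag
contains an $a$-$b$ separator of $H$ of size at most $h$.
\end{claim}

\begin{proof}
We maintain a decomposition $\cE=(E_1,\dots,E_t)$ with $E_1=\{a\}$ and
$E_t=\{b\}$, and denote its adhesion sets by $F_j=E_j\cap E_{j+1}$. The
invariant is that every vertex of $F_j$ is joined to $a$ by a path inside
$E_1\cup\dots\cup E_j$, and to $b$ by a path inside $E_{j+1}\cup\dots\cup E_t$.
It holds for the initial decomposition $(\{a\},V(H),\{b\})$.

Suppose that for some $1<j<t$, the interior of the bag $E_j$ contains a set $Z$
of size at most $h$ that meets all paths from $F_{j-1}$ to $F_j$ in $H[E_j]$. We
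find a smallest such $Z$ by a flow computation. Let $X$ be the union of the
components of $H[E_j]-Z$ that meet $F_{j-1}$, and replace $E_j$ by the two bags
$X\cup Z$ and $E_j\setminus X$. As $F_{j-1}\subseteq X$ and
$F_j\cap X=\emptyset$, this is again a decomposition. Its adhesion sets are the
old ones and $Z$.

By minimality, each $z\in Z$ lies on a path from $F_{j-1}$ to $F_j$ in $H[E_j]$
that meets $Z$ only in $z$. The part of this path up to $z$ lies in $X\cup Z$,
and the part from $z$ onwards lies in $E_j\setminus X$. Hence the invariant is
preserved. Moreover $Z\neq\emptyset$, because an $a$-$b$ path of $H$ contains a
path from $F_{j-1}$ to $F_j$ in $H[E_j]$. Each step therefore exposes a new
vertex, and the process stops after at most $|V(H)|$ steps.

When it stops, let $Z$ be a set of size at most $h$ in the interior of a bag
$E_j$ with $1<j<t$. Some path from $F_{j-1}$ to $F_j$ avoids $Z$, and by the
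invariant it extends to an $a$-$b$ walk that avoids $Z$. So $Z$ is not an
$a$-$b$ separator. The first and last bags have empty interiors, and the empty
set does not separate $a$ from $b$.
\end{proof}

\noindent
By the claim, an $a$-$b$ separator of $H$ of size at most $h$ has at most $h-1$
vertices in the interior of each bag of $\cE$. The induction hypothesis, applied
to $H$, $\cE$ and $h-1$, thus gives a decomposition of $H$ of adhesion at most
$g(h,h-1)$ that exposes all minimal $a$-$b$ separators of size at most $h$. We
restrict it to $\Int(i)$. For each $i$ there are at most $2p^2$ pairs $a,b$. We
combine their decompositions by Observation~\ref{obs:combine}(2), and insert the
results into $\cB$ by Observation~\ref{obs:combine}(1). The adhesion is at most
\[
  g(p,h)=2p+4p^2\,g(h,h-1).
\]

To see that this works, let $Z,x,y$ be as in the statement and let
$v\in Z\cap\Int(i)$. By minimality, some $x$-$y$ path meets $Z$ only in $v$.
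Follow it from $v$ in both directions to the first vertices $a$ and $b$ outside
$\Int(i)$. These exist because $x$ and $y$ are exposed. They lie in $\partial i$
and in different components of $G-Z$, so $a,b$ is one of the pairs considered
above. The set $Z\cap\Int(i)$ is an $a$-$b$ separator of $H$ of size at most
$h$. Any minimal $a$-$b$ separator of $H$ inside it contains $v$, since it must
meet our subpath from $a$ to $b$. Hence $v$ is exposed.

Finally, the recursion has depth $h$, and the graphs $H$ created by one call
have at most $6p^2|V(G)|$ vertices in total. This gives the claimed running
time.
\end{proof}

\begin{lemma}\label{lem:expand}
Given a decomposition $\cB$ of bounded adhesion, one can compute in \textsf{FPT}
time a decomposition of bounded adhesion that exposes all vertices exposed by
$\cB$ and all partners of the vertices of $D$ exposed by $\cB$.
\end{lemma}

\begin{proof}
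Let $p$ be the adhesion of $\cB$. The set $Y_i=\Int(i)\cap N(D\cap\partial i)$
has size at most $2p\Delta$. Apply Observation~\ref{obs:combine}(1) with the
two-bag decompositions $\cB_i=(Y_i,\Int(i))$. If $v\in D$ is exposed by $\cB$
and has a neighbour in $\Int(i)$, then $v\in\partial i$ and the neighbour is in
$Y_i$. So all neighbours of such vertices $v$ are now exposed. By
Lemma~\ref{lem:critical}(2), it remains to apply Lemma~\ref{lem:closure} with
$h=q$.
\end{proof}

\noindent
We can now carry out the greedy step.

\begin{proof}[Proof of Lemma~\ref{lem:locate}]
We start from the decomposition with a single bag and perform at most $k$
rounds. In round $j$, we let $v_j$ be a heaviest vertex of $D$ that is neither
critical nor exposed, and we stop if there is none. We expose $v_j$ by
Observation~\ref{obs:combine}(2), using the decomposition $(\{v_j\},V(G))$, and
then apply Lemma~\ref{lem:expand} \emph{twice}. Exposed vertices stay exposed
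throughout, and the final adhesion is bounded.

No vertex $u\in D$ is a partner of both $v_i$ and $v_j$ for $i<j$. Otherwise the
first application of Lemma~\ref{lem:expand} in round $i$ would have exposed $u$,
and the second would have exposed $v_j$.

Let $S$ be an optimal deletion set with as few unexposed vertices as possible,
and suppose that $v\in S$ is unexposed. Since $v$ is not critical, all $k$
rounds were performed and $w(v_j)\ge w(v)$ for every $j\in[k]$. Each of the at
most $k-1$ vertices of $S\setminus\{v\}$ is a partner of at most one of
$v_1,\dots,v_k$. Hence some $v_j$ has no partner in $S\setminus\{v\}$, and in
particular does not belong to this set. By Lemma~\ref{lem:critical}(1), the set
$(S\setminus\{v\})\cup\{v_j\}$ is a deletion set. It is optimal and has fewer
unexposed vertices than $S$, a contradiction.
\end{proof}

\subsubsection{Reducing clean grids}

For the remainder of the section we fix a decomposition $\cB$ of adhesion at
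most $p$, where $p$ is bounded. Our first tool is a variant of the
anti-isolation lemma, a known consequence of the bound on important separators
(see~\cite{PW}).

\begin{lemma}\label{lem:anti}
Given a vertex $z$ and a vertex set $T$, one can mark in \textsf{FPT} time at
most $(2q+1)4^{2q+1}$ vertices of $T$ so that the following holds. If $G[X]$ is
connected, $|N(X)|\le q$, and $X$ contains $z$ and an unmarked vertex of $T$,
then $|X\cap T|\ge q+2$.
\end{lemma}

\begin{proof}
Add a new vertex $y$ and, for every $s\in T$, a new vertex $s'$ adjacent to $s$
and $y$. Apply Lemma~\ref{lem:important} to $z$, $y$ and $h=2q+1$, and mark $s$
if $s'$ belongs to one of the resulting separators.

Let $G[X]$ be connected with $z\in X$, $|N_G(X)|\le q$ and $|X\cap T|\le q+1$.
Then $Z=N_G(X)\cup\{s'\mid s\in X\cap T\}$ is a $z$-$y$ separator of size at
most $2q+1$ with $R(z,Z)=X$. Hence $X\subseteq R(z,Z^*)$ for one of the computed
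separators $Z^*$. For every $s\in X\cap T$, the vertex $s'$ is adjacent to both
$R(z,Z^*)$ and $y$, so $s'\in Z^*$. Thus all of $X\cap T$ is marked.
\end{proof}

\noindent
Let $I$ be an interval, and consider an end whose position lies in $I$. Its
\emph{type} with respect to $I$ is defined as follows.
\begin{itemize}
\item Prefixes and suffixes have a special type $\star$.
\item The type of $\{s\}$ with $s\in\partial I$ is the vertex $s$.
\item The type of $\{s\}$ with $s\in\Int(I)$ is the set
$N(C)\subseteq\partial I$, where $C$ is the vertex set of the component of
$G[\Int(I)]$ that contains $s$.
\end{itemize}
To compare types across intervals, we fix for every $I$ a numbering of
$\partial I$ by distinct elements of $[2p]$. There are then at most
$\tau=1+2p+4^p$ types. We put
\[
  \beta=2+p+p(2q+1)4^{2q+1}\qquad\text{and}\qquad M=2\beta+1.
\]

\begin{definition}
A \emph{clean grid} in a family $\cC$ consists of intervals
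$I_1<\dots<I_M<J_1<\dots<J_M$, a value $r$, and constraints
$(P_{ab},Q_{ab},r)\in\cC$ for $a,b\in[M]$, such that
\begin{itemize}
\item the position of $P_{ab}$ lies in $I_a$ and that of $Q_{ab}$ lies in $J_b$,
\item the type of $P_{ab}$ with respect to $I_a$ is the same for all $a,b$, and
\item the type of $Q_{ab}$ with respect to $J_b$ is the same for all $a,b$.
\end{itemize}
\end{definition}

\noindent
The following lemma is the core of the algorithm. It takes the place of the
irrelevant edge lemma of~\cite{GRRW}.

\begin{lemma}\label{lem:irrelevant}
Let a clean grid in a faithful family $\cC$ be given, and let $m=\max I_M$. In
\textsf{FPT} time, one can find $a,b\in[2,M-1]$ such that the family obtained
from $\cC$ by replacing $(P_{ab},Q_{ab},r)$ with
\[
  (P_{ab},\,\Suf(m+1),\,r)\qquad\text{and}\qquad(\Pre(m),\,Q_{ab},\,r)
\]
is faithful.
\end{lemma}

\begin{proof}
Either all left ends of the grid are prefixes, or all are singletons
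$P_{ab}=\{s_{ab}\}$. In the second case, $T_b=\{s_{1b},\dots,s_{Mb}\}$ consists
of $M$ distinct vertices, because their positions are distinct. We call a pair
$(a,b)$ \emph{left-bad} if
\begin{itemize}
\item $a\in\{1,M\}$, or
\item the left ends are singletons and $s_{ab}\in W_m$, or
\item the left ends are singletons and Lemma~\ref{lem:anti}, applied to some
$z\in W_m$ and the set $T_b$, marks $s_{ab}$.
\end{itemize}
For each $b$, at most $\beta$ pairs $(a,b)$ are left-bad. We define
\emph{right-bad} pairs in the same way, using the right ends and exchanging the
roles of the two indices. For each $a$, at most $\beta$ pairs $(a,b)$ are
right-bad. Since $2\beta M<M^2$, we can find a pair $(a,b)$ that is neither. Let
$\cC'$ be the family obtained by the replacement, and let $S\subseteq D$ have
size at most $k$.

Suppose first that $S$ satisfies $\cC$. The position of $P_{ab}$ is at most $m$,
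and if $P_{ab}$ is a singleton then it avoids $W_m$. Hence
$P_{ab}\subseteq\Pre(m)$, and likewise $Q_{ab}\subseteq\Suf(m+1)$. A set that
separates the two ends of either new constraint therefore separates $P_{ab}$
from $Q_{ab}$. So $S$ satisfies $\cC'$.

Conversely, suppose that $S$ satisfies $\cC'$ but not $\cC$. Then some set $Z$
with $c(Z\setminus S)<r$ separates $P_{ab}$ from $Q_{ab}$, and $|Z|\le q$. Let
$X$ be the union of the components of $G-Z$ that meet $P_{ab}$, and let $Y$ be
the union of those that meet $Q_{ab}$. These two sets are disjoint.

\begin{claim}
There is an index $a'\neq a$ such that $P_{a'b'}\subseteq X$ for \emph{every}
$b'\in[M]$.
\end{claim}

\begin{proof}
If the left ends are prefixes, we take $a'=1$. Indeed, $a>1$ implies
$P_{1b'}\subseteq P_{ab}\subseteq X$. So assume that they are singletons. Then
$X=R(s_{ab},Z)$ is connected and $N(X)\subseteq Z$.

Suppose that $X$ avoids $W_m$. Since $s_{ab}\in\Pre(m)$, we get
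$X\subseteq\Pre(m)$ and $N(X)\subseteq\Pre(m)\cup W_m$. Thus $N(X)$ separates
$P_{ab}$ from $\Suf(m+1)$, and $c(N(X)\setminus S)<r$. This is impossible
because $S$ satisfies $\cC'$. Hence $X$ contains a vertex $z\in W_m$.

As $(a,b)$ is not left-bad, Lemma~\ref{lem:anti} shows that $s_{a'b}\in X$ for
at least $q+1$ indices $a'\neq a$. The sets $\Int(I_{a'})$ are pairwise
disjoint, so we can choose one of these indices with
$Z\cap\Int(I_{a'})=\emptyset$.

Let $b'\in[M]$. If $s_{a'b}\in\partial I_{a'}$, then equality of types gives
$s_{a'b'}=s_{a'b}\in X$. Otherwise $s_{a'b}$ and $s_{a'b'}$ lie in components
$C$ and $C'$ of $G[\Int(I_{a'})]$ with $N(C)=N(C')$. The vertex $z$ occurs in
the bag $B_{m+1}$, so $z\notin C$. The connected set $X$ meets $C$ and contains
$z$, and so it contains a vertex of $N(C)=N(C')$. Since $C'$ is connected and
avoids $Z$, it follows that $C'\subseteq X$. In particular, $s_{a'b'}\in X$.
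\end{proof}

\noindent
The mirror image of this argument uses the constraint $(\Pre(m),Q_{ab},r)$ and
the inclusion $W_m\subseteq B_m$, and it takes $b'=M$ if the right ends are
suffixes. It gives an index $b'\neq b$ such that $Q_{a'b'}\subseteq Y$ for every
$a'\in[M]$. For the two indices $a'$ and $b'$ so obtained, $Z$ separates
$P_{a'b'}$ from $Q_{a'b'}$. But $(P_{a'b'},Q_{a'b'},r)$ belongs to $\cC'$ and
$c(Z\setminus S)<r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Put $\chi=\rho\tau^2$, $h=M\chi^{\chi M}+1$ and $d=6\gamma(h)$. We start with
the faithful family $\cC$ given by the demands, and try to build a merge
sequence of degree at most $d$. The initial partition has no large parts.
Suppose that the current partition has $t\ge2$ parts.

If its constraint graph has at most $\gamma(h)t$ edges, we consider
$\lfloor t/2\rfloor\ge t/3$ disjoint pairs of consecutive parts. In one of them
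the two degrees sum to at most $6\gamma(h)=d$, and we unite this pair. The new
part has at most $d$ neighbours, and no other degree increases.

Otherwise, we number the parts from left to right and apply Lemma~\ref{lem:mt}
to the set of pairs $(x,y)$ with $x<y$ for which parts $x$ and $y$ are adjacent.
Replacing each interval of parts by its union, we obtain intervals
$I_1<\dots<I_h$ and $J_1<\dots<J_h$ of $[\ell]$. For all $a,b\in[h]$, we can
choose a constraint whose left position is in $I_a$ and whose right position is
in $J_b$. The constraint chosen for $(h,1)$ shows that $I_{h-1}<J_2$.

We colour each pair $(a,b)\in[\chi M]\times[2,h]$ by the value $r$ of its
constraint and by the types of the two ends with respect to $I_a$ and $J_b$.
This uses at most $\chi$ colours. Among the $M\chi^{\chi M}$ columns, some $M$
have the same sequence of colours. Some colour occurs at least $M$ times in this
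sequence. Since $\chi M\le h-1$, the corresponding rows and columns form a clean
grid. We modify $\cC$ by Lemma~\ref{lem:irrelevant} and restart from the
partition into singletons.

It remains to bound the number of restarts. Define the \emph{span} of a
constraint with positions $i\le j$ as $\max\{0,j-i-1\}$. The constraint removed
by Lemma~\ref{lem:irrelevant} has $i<m$ and $j>m+1$, since $a<M$ and $b>1$. The
new constraints have spans $m-i$ and $j-m-1$, which are positive and add up to
the old span. Hence the sum of the squares of all spans strictly decreases.
Initially, this sum is at most $\ell^2$ times the number of demands. So there
are polynomially many restarts, and each increases $|\cC|$ by at most one.
\end{proof}

\subsubsection{Merging intervals}

We now fix a faithful family $\cC$ and a merge sequence of degree at most $d$
for it, where $d$ is bounded. As in~\cite{GM}, our dynamic program has a table
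for every small connected set of parts. We first describe the information that
has to be stored.

Consider labellings of vertices by the symbols $\mathsf X$, $\mathsf Y$ and
$\mathsf Z$, and call an edge \emph{crossing} if its endpoints are labelled
$\mathsf X$ and $\mathsf Y$. A set separates $P$ from $Q$ if and only if it is
the set of vertices labelled $\mathsf Z$ in a labelling of $V(G)$ that has no
crossing edge, labels $P$ by $\mathsf X$, and labels $Q$ by $\mathsf Y$.

\begin{definition}
Let $T\subseteq O\subseteq V(G)$ and $P,Q\subseteq V(G)$. The \emph{$O$-profile}
of $T$ for $(P,Q)$ assigns a number to every labelling $\pi$ of $N(O)$, as
follows. Consider the extensions of $\pi$ to $O\cup N(O)$ that label $P\cap O$
by $\mathsf X$, label $Q\cap O$ by $\mathsf Y$, and have no crossing edge with
an endpoint in $O$. The cost of an extension is the total capacity of the
vertices of $O\setminus T$ that it labels $\mathsf Z$. The number assigned to
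$\pi$ is the minimum cost, or $\rho$ if there is no extension of cost less than
$\rho$.
\end{definition}

\noindent
Each value of a profile can be found by one minimum vertex cut computation. If
$|N(O)|$ is bounded, then so is the number of possible $O$-profiles.

\begin{observation}\label{obs:glue}
Fix $O\subseteq V(G)$. Whether a set $S$ satisfies a constraint $(P,Q,r)$ is
determined by $r$, the sets $P\setminus O$, $Q\setminus O$ and $S\setminus O$,
and the $O$-profile of $S\cap O$ for $(P,Q)$.
\end{observation}

\begin{proof}
Consider the labellings of $G-O$ without crossing edges that label
$P\setminus O$ by $\mathsf X$ and $Q\setminus O$ by $\mathsf Y$. For each of
them, take the capacity of the vertices outside $S$ that it labels $\mathsf Z$,
and add the value of the profile on its restriction to $N(O)$. As $r\le\rho$,
the constraint is satisfied if and only if none of these sums is less than $r$.
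\end{proof}

\noindent
Let $\Pi$ be a partition in the merge sequence. A \emph{cluster} is a non-empty
set $K$ of at most $k$ large parts that induces a connected subgraph of the
constraint graph. Let $K^+$ consist of $K$ and all its neighbours, so that
$|K^+|\le k(d+1)$. We write
\[
  O_K=\bigcup_{A\in K}\Int(A)\qquad\text{and}\qquad
  O_K^+=\bigcup_{A\in K^+}\Int(A).
\]
Both sets have at most $2pk(d+1)$ neighbours in $G$. A \emph{partial solution}
for $K$ is a set of at most $k$ exposed vertices of $D\cap O_K$ that meets
$\Int(A)$ for every $A\in K$. A constraint of $\cC$ is \emph{near} $K$ if one of
its positions lies in a part of $K$, and \emph{far} from $K$ otherwise.

\begin{definition}
The \emph{signature} of a partial solution $T$ for $K$ consists of
\begin{enumerate}
\item the number $|T|$;
\item the set of all triples $(P\cap O_K,\,Q\cap O_K,\,\phi)$, where $(P,Q,r)$
is far from $K$ and $\phi$ is the $O_K$-profile of $T$ for $(P,Q)$;
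\item the set of all tuples $(r,\,P\setminus O_K^+,\,Q\setminus O_K^+,\,\phi)$,
where $(P,Q,r)$ is near $K$ and $\phi$ is the $O_K^+$-profile of $T$ for
$(P,Q)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:signature}
The following statements hold for every cluster $K$.
\begin{enumerate}
\item The partial solutions for $K$ have a bounded number of distinct
signatures, and a signature can be computed in \textsf{FPT} time.
\item Let $T$ and $T'$ be partial solutions for $K$ with the same signature, and
let $S$ be a deletion set of size at most $k$ with $S\cap O_K^+=T$. Then
$S'=(S\setminus T)\cup T'$ is a deletion set of the same size.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an end whose position lies outside a part $A$. If it is a singleton,
then it is disjoint from $\Int(A)$. If it is a prefix or a suffix, then it is
disjoint from $\Int(A)$ or contains it. Hence the far constraints give at most
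$4^k$ distinct pairs $(P\cap O_K,Q\cap O_K)$.

Next, let $P$ be either end of a near constraint. Its position lies in a part
$A\in K^+$. The set $P\setminus(\Int(A)\cup\partial A)$ is empty if $P$ is a
singleton. It consists of all vertices that occur only in bags before $A$ if $P$
is a prefix, and of all vertices that occur only in bags after $A$ if $P$ is a
suffix. So, given $A$, there are at most $3\cdot4^p$ possibilities for
$P\setminus\Int(A)$, and this set determines $P\setminus O_K^+$. Since $|K^+|$
and the number of profiles are bounded, the first statement follows.

For the second statement, note that $|S'|=|S|\le k$. As $\cC$ is faithful, it
suffices to show that $S'$ satisfies every $(P,Q,r)\in\cC$. We have
$S\cap O_K=T$ and $S'\cap O_K=S'\cap O_K^+=T'$, and the sets $S$ and $S'$ agree
outside $O_K$.

Suppose that the constraint is far from $K$. An $O_K$-profile depends on $(P,Q)$
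only through $(P\cap O_K,Q\cap O_K)$. By the second item of the signature, $T$
and $T'$ therefore have the same $O_K$-profile for $(P,Q)$. Since $S$ satisfies
the constraint, so does $S'$ by Observation~\ref{obs:glue}.

Suppose that it is near $K$. By the third item of the signature, there is a
constraint $(P^*,Q^*,r)\in\cC$, possibly a different one, with
$P^*\setminus O_K^+=P\setminus O_K^+$ and $Q^*\setminus O_K^+=Q\setminus O_K^+$,
such that the $O_K^+$-profile of $T$ for $(P^*,Q^*)$ equals that of $T'$ for
$(P,Q)$. Since $S$ satisfies $(P^*,Q^*,r)$, Observation~\ref{obs:glue} shows
that $S'$ satisfies $(P,Q,r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Call a deletion set \emph{best} if it is a heaviest one among those consisting
of at most $k$ exposed vertices. Given a best set $S$ and a partition $\Pi$, we
call a part \emph{active} if its interior meets $S$. There are at most $k$
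active parts. All of them are large, because the sets $\Int(i)$ contain no
exposed vertex. Hence the components of the subgraph of the constraint graph
induced by the active parts are clusters. We call them the \emph{clusters of
$S$}. If $K$ is one of them, then its neighbours are inactive, and so
$S\cap O_K^+=S\cap O_K$ is a partial solution for $K$.

Going through the merge sequence, we compute for every cluster $K$ a set
$\Tab(K)$ of boundedly many partial solutions. We maintain the following
invariant.
\begin{quote}
There is a best set $S$ such that $S\cap O_K\in\Tab(K)$ for every cluster $K$ of
$S$.
\end{quote}
The partition into singletons has no clusters, so the invariant holds initially.

\medskip\noindent
{\bf Updating the tables.}
Suppose that the consecutive parts $A_1<A_2$ are united into $A$, and let
$j=\max A_1$. Then
\begin{equation}\label{eq:merge}
  \Int(A_1)\cup\Int(A_2)\ \subseteq\ \Int(A)\ \subseteq\
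  \Int(A_1)\cup\Int(A_2)\cup W_j .
\end{equation}
A cluster of the new partition that does not contain $A$ was already a cluster,
and it keeps its table. For a cluster $K$ that contains $A$, let
$K^\circ=(K\setminus\{A\})\cup\{A_1,A_2\}$. We form all unions of a subset of
$W_j$ with at most $k$ entries from the tables of old clusters contained in
$K^\circ$. We discard the unions that are not partial solutions for $K$. Among
the others, we store in $\Tab(K)$ one of maximum weight for each signature.

Large parts have at most $d$ neighbours, so the number of clusters containing
$A$ is bounded. By Lemma~\ref{lem:signature}(1), all tables have bounded size
and the update takes \textsf{FPT} time.

\medskip\noindent
{\bf Proof of correctness.}
Let $S$ witness the invariant before the merge. If $A$ is inactive, then so are
$A_1$ and $A_2$, and the clusters of $S$ do not change. Otherwise, let $K$ be
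the new cluster of $S$ that contains $A$.

The merge maps active parts to active parts, and adjacent parts to adjacent or
equal parts. It does not affect adjacency between the parts other than $A_1$ and
$A_2$. Hence the new clusters of $S$ other than $K$ are also old clusters of
$S$, and all remaining old clusters of $S$ are contained in $K^\circ$. There are
at most $k$ of the latter. By~\eqref{eq:merge} and the invariant, $T=S\cap O_K$
is thus one of the unions formed for $K$.

It follows that $\Tab(K)$ contains a partial solution $T'$ with the same
signature as $T$ and with $w(T')\ge w(T)$. By Lemma~\ref{lem:signature}(2),
$S'=(S\setminus T)\cup T'$ is a best set. Both $T$ and $T'$ meet the interior of
every part of $K$, so $S$ and $S'$ have the same clusters in the new partition.
They also agree outside $O_K$. Therefore $S'$ witnesses the invariant after the
merge.

The last partition has the single part $[\ell]$, whose interior is $V(G)$. By
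the invariant, some best set is empty or belongs to $\Tab(\{[\ell]\})$. We test
these boundedly many sets and return a heaviest deletion set among them.
\end{proof}

\noindent
All three lemmas are now established, and Theorems~\ref{thm:vertex}
and~\ref{thm:main} follow.

\section{Conclusions}

We have shown that on undirected graphs, uniformity of the demands is not needed
to make connectivity-preserving edge deletion tractable. A bound on the largest
demand is enough, for edge-, element- and vertex-connectivity.

For vertex-connectivity, Theorem~\ref{thm:hard} shows that this bound cannot be
dropped unless $\mathsf{FPT}=\mathsf{W[1]}$. The reduction relies on the fact
that a terminal can carry only one path. Is \snd{} fixed-parameter tractable in
$k$ alone for edge- or element-connectivity?

Our function $f$ is a tower of several exponentials, far above the
$2^{O(k\log k)}$ that is known for biconnectivity~\cite{GRRW}. We ask whether
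arbitrary demands can be handled in time $2^{\mathrm{poly}(k,\rho)}n^{O(1)}$.

Finally, unweighted biconnectivity deletion has a randomized polynomial
kernel~\cite{GRRW}, which is obtained by first bounding the number of relevant
edges. Our algorithm never bounds this number, and we leave open whether the
unweighted problem with arbitrary demands has a kernel of size polynomial in
$k+\rho$.

\end{document}
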